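\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ten}{\otimes}
\newcommand{\hten}{\widehat{\otimes}}
\newcommand{\vten}{\overline{\otimes}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{lemma}{Lemma}[section]
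\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}
\title{Quantum Majorization on Arbitrary von Neumann Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L07; Secondary 46L10, 81P45.}

\begin{abstract}
Ganesan, Gao, Pandey and Plosker characterized quantum majorization on injective semifinite von Neumann algebras by the operator space projective tensor norm, which in that setting computes the conditional min-entropy. They left the non-injective case open. We prove that the characterization by the projective norm needs neither injectivity nor a trace. We also prove that the characterization by min-entropy holds if and only if the algebra is injective or the reference system is trivial. On every non-injective algebra it fails for a reference system of one classical bit.
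\end{abstract}
\maketitle

\section{Introduction}

Majorization orders states according to whether one can be obtained from the other by adding noise. In its quantum form the noise acts on one half of a bipartite system, and the other half is kept as a reference. Let $\M_1,\M_2,\N$ be von Neumann algebras, and let $\rho$ and $\si$ be normal states on $\M_1\vten\N$ and $\M_2\vten\N$. We say that $\rho$ \emph{quantum majorizes} $\si$, and write $\si\prec\rho$, if
\[\si=\rho\circ(\Phi\ten\id)\]
for a normal unital completely positive (UCP) map $\Phi:\M_2\to\M_1$. The preadjoint of such a map is a quantum channel, that is, a completely positive trace preserving (CPTP) map. For commutative $\N$ this order is the quantum version of Blackwell's comparison of experiments \cite{alberti,matsumoto,buscemi,jencova}.

For matrix algebras, Gour, Jennings, Buscemi, Duan and Marvian \cite{gour} proved that $\si\prec\rho$ if and only if
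\begin{equation}\label{Hcrit}
H_{min}(\id\ten\Psi(\rho))\le H_{min}(\id\ten\Psi(\si))\quad\text{for all $n$ and all CPTP }\Psi:\N_*\to (M_n)_* .
\end{equation}
Here $H_{min}$ is the min-entropy of the output of $\Psi$ conditioned on the first system. For a normal state $\zeta$ on $\M\ten M_n$ it is
\begin{equation}\label{Hdef}
H_{min}(\zeta)=-\log\inf\{\omega(1)\,|\,\omega\in\M_*^+,\ \zeta\le\omega\ten\Tr\},
\end{equation}
a definition that makes sense for every von Neumann algebra $\M$ \cite{BFS}. Ganesan, Gao, Pandey and Plosker recognized the infimum as an operator space projective tensor norm when $\M$ is injective and semifinite. This led them to the following extension.

\medskip
\noindent{\bf Theorem (\cite{GGPP}).} \emph{Suppose that $\M\neq\C$ and $\N$ are semifinite and that $\M$ is injective. Density operators $\rho,\si\in L_1(\M\vten\N)$ satisfy $\si\prec\rho$ if and only if}
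\[\|\id\ten\Psi(\si)\|_{L_1(\M)\hten e\M e^{op}}\le\|\id\ten\Psi(\rho)\|_{L_1(\M)\hten e\M e^{op}}\]
\emph{for all projections $e\in\M$ of finite trace and all CPTP $\Psi:L_1(\N)\to L_1(e\M e^{op})\cap e\M e^{op}$.}
\medskip

We take $\Psi$ to be completely bounded into $e\M e^{op}$, so that the norms are defined. The case $\M=\C$ is excluded because the trace is then the only $\Psi$.

It is shown in \cite{GGPP} that the projective norm and the min-entropy part ways on non-injective algebras. Whether the equivalence survives there, and what the projective norm then means, is left open in the introduction of that paper. There are thus two questions, one for each quantity, and their answers turn out to be opposite.

\begin{theorem}[cf.\ Theorem \ref{main}]\label{A}
Let $\M_1$, $\M_2\ne\C$ and $\N$ be arbitrary von Neumann algebras, and fix a state $\varphi$ on $\M_2$. Then $\si\prec\rho$ if and only if
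\[\|\id\ten\Psi(\si)\|_{(\M_2)_*\hten\M_2}\le\|\id\ten\Psi(\rho)\|_{(\M_1)_*\hten\M_2}\]
for every finite rank completely positive $\Psi:\N_*\to\M_2$ with $\varphi(\Psi(\nu))=\nu(1)$ for all $\nu$. Moreover, the theorem of \cite{GGPP} holds as stated without the assumption that $\M$ is injective.
\end{theorem}

\begin{theorem}[cf.\ Theorem \ref{entropy}]\label{B}
Let $\M$ and $\N$ be arbitrary von Neumann algebras. Condition \eqref{Hcrit} is equivalent to $\si\prec\rho$ for all normal states $\rho,\si$ on $\M\vten\N$ if and only if $\M$ is injective or $\N=\C$.
\end{theorem}

The proof in \cite{GGPP} uses injectivity to write the projective norm of a positive tensor as a supremum over channels. We use a directional derivative of the norm instead. This derivative is the optimal payoff of a quantum decision problem on every von Neumann algebra (Lemma \ref{tangent}), which gives the norm an operational meaning and proves Theorem \ref{A}. It also covers families of states and the factorization of channels.

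Most of the work goes into the negative half of Theorem \ref{B}. We construct one pair of $220\times220$ density matrices with the following property. Every non-injective algebra carries a pair of normal states that cannot be obtained from this pair by a channel, although each of its finite dimensional images can.

The obstruction comes from completely positive maps on subsystems of matrix algebras that have no completely positive extension. That such maps detect injectivity goes back to Choi and Effros \cite{CE} and Haagerup \cite{haagerup}. Two of our lemmas are versions of recent results. Lemma \ref{five} is a weak form of Okayasu's solution \cite{okayasu} of a problem of Haagerup. Lemma \ref{three} is a reduction to three dimensional operator systems of the kind obtained by Tian \cite{tian}, following Scherer \cite{scherer} and Harris \cite{harris}. We prove the forms that we need. The new step is Proposition \ref{pair}, which turns such an extension problem into a comparison of two pairs of states.

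Section \ref{prelim} fixes notation. Section \ref{proj} treats the projective norm, and Section \ref{ent} treats the min-entropy. Section \ref{free} shows that on free group factors the projective norm detects majorization even with the matrix valued channels of \eqref{Hcrit}, for which the min-entropy does not.

\section{Operator Space Preliminaries}\label{prelim}

We refer to \cite{ER,paulsen,pisier} for operator spaces and completely positive maps. Inner products are linear in the second variable. We write $\Tr$ for the trace of $M_n$ and $\tr$ for the normalized trace.

Let $\M$ be a von Neumann algebra and $\A$ a unital $C^*$-algebra. For a finite sum $z=\sum_j\omega_j\ten a_j\in\M_*\ten\A$ and a linear map $T:\A\to\M$, put $\lan T,z\ran=\sum_j\omega_j(T(a_j))$. This pairing identifies $(\M_*\hten\A)^*$ with $CB(\A,\M)$, so the projective norm is
\[\|z\|_\wedge=\max\{|\lan T,z\ran|\,|\,\|T\|_{cb}\le1\}.\]
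When the $\omega_j$ and $a_j$ are self-adjoint we also define
\[\la(z)=\max\{\lan T,z\ran\,|\,T:\A\to\M\text{ UCP}\}.\]
Both sets of maps are convex and compact in the point-weak$^*$ topology. Recall that a unital complete contraction is UCP, and that $(\M\vten\N)_*=\M_*\hten\N_*$. The convention of \cite{GGPP} is $L_1(\M)=(\M^{op})_*$, so their statements correspond to ours for the opposite algebras.

We identify $s\in M_n$ with the functional
\[\widehat s(y)=\Tr(s^ty)=\sum_{i,j}s_{ij}y_{ij},\qquad y\in M_n .\]
A normal functional on $\M\ten M_n$ is thereby an element of $\M_*\ten M_n$. The following duality is known \cite{KRS,BFS}.

\begin{lemma}\label{dual}
For a normal state $\zeta$ on $\M\ten M_n$ we have $H_{min}(\zeta)=-\log\la(\zeta)$.
\end{lemma}
\begin{proof}
The Choi matrix $C=\sum T(e_{ij})\ten e_{ij}$ satisfies $\zeta(C)=\lan T,\zeta\ran$. The map $T$ is UCP exactly when $C\ge0$ and $\id\ten\Tr(C)=1$. For self-adjoint $\xi\in(\M\ten M_n)_*$ let
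\[p(\xi)=\inf\{\omega(1)\,|\,\omega=\omega^*\in\M_*,\ \xi\le\omega\ten\Tr\}.\]
Then $H_{min}(\zeta)=-\log p(\zeta)$ and $\la(\zeta)\le p(\zeta)$. Averaging over the $n^2$ Weyl unitaries gives $\xi\le\xi_+\le n\,\xi_+|_\M\ten\Tr$. Hence $\xi(1)/n\le p(\xi)\le n\|\xi\|$, and $p$ is sublinear. By the Hahn-Banach theorem there is a self-adjoint $C\in\M\ten M_n$ with $\xi(C)\le p(\xi)$ for all $\xi$, and with equality at $\zeta$. Taking $\xi\le0$ shows that $C\ge0$. Taking $\xi=\pm\omega\ten\Tr$ shows that $\id\ten\Tr(C)=1$. Thus $p(\zeta)\le\la(\zeta)$.
\end{proof}

A von Neumann algebra $\M\subset B(H)$ is \emph{injective} if it is the range of a UCP projection on $B(H)$. Type I algebras are injective. Injectivity passes to opposite algebras, matrix amplifications, direct sums and weak closures of increasing unions. We use two deeper facts; see \cite{connes} and \cite[Chapters XV and XVI]{takesaki}.
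\begin{enumerate}
\item[(I1)] If $\M$ is injective, there are nets of UCP maps $\alpha_i:\M\to M_{n_i}$ and $\beta_i:M_{n_i}\to\M$ with $\beta_i\alpha_i\to\id$ point-weak$^*$.
\item[(I2)] An injective algebra of type II$_1$ with separable predual is the tensor product of its center with the hyperfinite II$_1$ factor.
\end{enumerate}

\section{Quantum majorization and the projective tensor norm}\label{proj}

\subsection{The derivative of the projective norm}
We begin with the randomization criterion, which is standard. Compare \cite{alberti,matsumoto} for the first assertion, and \cite{kuramochi} and \cite[Lemma 3.7]{GGPP} for the second.

\begin{lemma}\label{random}
Let $(\rho_i)_{i\in I}$ be positive normal functionals on $\M$, and let $(\si_i)_{i\in I}$ be positive functionals on $\A$. Suppose that
\[\sum_i\si_i(a_i)\le\la\Big(\sum_i\rho_i\ten a_i\Big)\]
for every finitely supported family of self-adjoint $a_i\in\A$. Then there is a UCP map $\Phi:\A\to\M$ with $\rho_i\Phi=\si_i$ for all $i$. If $\A$ is a von Neumann algebra and the $\si_i$ are normal, then $\Phi$ can be chosen normal.
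\end{lemma}
\begin{proof}
As $\Phi$ runs over the UCP maps, the arrays $(\rho_i(\Phi(a)))_{i,a}$ form a compact convex subset of $\mathbb R^{I\times\A_{sa}}$. By hypothesis no continuous linear functional separates $(\si_i(a))_{i,a}$ from this set. This gives $\Phi$.

For the second assertion let $p$ be the supremum of the supports of the $\rho_i$. If $x_\alpha\downarrow0$ in $\A$, then $\Phi(x_\alpha)$ decreases to some $y\ge0$ with $\rho_i(y)=\lim\si_i(x_\alpha)=0$ for all $i$. Hence $yp=0$, so $p\Phi(\cdot)p$ is normal. Replace $\Phi$ by $p\Phi(\cdot)p+\chi(\cdot)(1-p)$, where $\chi$ is any normal state.
\end{proof}

The next lemma takes the place of \cite[Proposition 3.6]{GGPP}. It is modelled on the classical formula for the numerical range as the derivative of the norm at the identity.

\begin{lemma}\label{tangent}
Let $\omega_1,\dots,\omega_m\in\M_*$ be positive and let $a_1,\dots,a_m\in\A$ be self-adjoint. Then
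\[\la\Big(\sum_j\omega_j\ten a_j\Big)=\lim_{t\to\infty}\Big(\Big\|\sum_j\omega_j\ten(a_j+t1)\Big\|_\wedge-t\sum_j\omega_j(1)\Big).\]
\end{lemma}
\begin{proof}
By homogeneity we may assume that $\omega=\sum_j\omega_j$ is a state. Put $z=\sum_j\omega_j\ten a_j$ and $g(t)=\|z+t\omega\ten1\|_\wedge-t$. The function $g$ is non-increasing by the triangle inequality. Pairing with UCP maps gives $g(t)\ge\la(z)$.

Choose complete contractions $T_t$ with $\lan T_t,z+t\omega\ten1\ran=g(t)+t$. Then
\[g(t)\le\Re\lan T_t,z\ran,\qquad \Re\omega(T_t(1))\ge1-2\|z\|_\wedge/t .\]
Let $T$ be a point-weak$^*$ cluster point as $t\to\infty$, and put $y=T(1)$. We have $\lim_t g(t)\le\Re\lan T,z\ran$ and $\Re\omega(y)\ge1$. Since $\|y\|\le1$,
\[\omega\big((1-y)^*(1-y)\big)=1-2\Re\omega(y)+\omega(y^*y)\le0 .\]
Thus $yp=p$, where $p$ is the support of $\omega$. For any state $\chi$ on $\A$, the map
\[S=pT(\cdot)p+\chi(\cdot)(1-p)\]
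is therefore a unital complete contraction, so it is UCP. Each $\omega_j$ is supported under $p$. Hence $\lan T,z\ran=\lan S,z\ran\le\la(z)$.
\end{proof}

\subsection{Quantum majorization}
Let $\rho$ and $\si$ be normal states on $\M_1\vten\N$ and $\M_2\vten\N$. For $b\in\N$ write $\rho_b=\rho(\cdot\ten b)$ and $\si_b=\si(\cdot\ten b)$. A \emph{measurement} is a finite family of positive $b_j\in\N$ with sum $1$. Every finite family of positive elements becomes part of a measurement after rescaling. So Lemma \ref{random}, with $I=\N_+$, shows that $\si\prec\rho$ as soon as
\begin{equation}\label{goal}
\sum_j\si_{b_j}(a_j)\le\la\Big(\sum_j\rho_{b_j}\ten a_j\Big)
\end{equation}
for all measurements $(b_j)$ and all self-adjoint $a_j\in\M_2$.

Let $\varphi$ be a state on $\A$. An \emph{$(\A,\varphi)$-test} is a map $\Psi:\N_*\to\A$ of the form
\[\Psi(\nu)=\sum_j\nu(b_j)a_j,\qquad (b_j)\text{ a measurement},\quad a_j\ge0,\quad\varphi(a_j)=1 .\]
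For such a map $\id\ten\Psi(\rho)=\sum_j\rho_{b_j}\ten a_j$. If $\varphi=\tau/\tau(1)$ for a finite trace $\tau$, then $\Psi/\tau(1)$ is an entanglement-breaking CPTP map into $L_1(\A,\tau)\cap\A$.

\begin{lemma}\label{tests}
Let $\A\neq\C$, and let $F$ denote either $\|\cdot\|_\wedge$ or $\la$. Suppose that $F(\id\ten\Psi(\si))\le F(\id\ten\Psi(\rho))$ for all $(\A,\varphi)$-tests $\Psi$. Then $\si_b(1)=\rho_b(1)$ for all $b\in\N$, and
\[\la\Big(\sum_j\si_{b_j}\ten a_j\Big)\le\la\Big(\sum_j\rho_{b_j}\ten a_j\Big)\]
for all measurements $(b_j)$ and all self-adjoint $a_j\in\A$.
\end{lemma}
\begin{proof}
Choose a self-adjoint $h\in\ker\varphi$ of norm one. After a change of sign, $\chi(h)=1$ for some state $\chi$. For $0\le b\le1$ consider the test $\Psi(\nu)=\nu(1)1+\nu(b)h$. The triangle inequality and the UCP map $\chi(\cdot)1$ show that $F(\id\ten\Psi(\rho))=1+\rho_b(1)$. The same holds for $\si$, so $\si_b(1)\le\rho_b(1)$. Applying this to $1-b$ gives equality.

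Adding a real scalar to $a_j$ now changes both sides of the asserted inequality by the same amount. So we may assume that $\varphi(a_j)=0$. For large $t$ the elements $1+a_j/t$ define a test, and hence
\[F\Big(\sum_j\si_{b_j}\ten(a_j+t1)\Big)-t\le F\Big(\sum_j\rho_{b_j}\ten(a_j+t1)\Big)-t .\]
If $F=\la$ this is the assertion. If $F=\|\cdot\|_\wedge$, let $t\to\infty$ and use Lemma \ref{tangent}.
\end{proof}

\begin{theorem}\label{main}
Let $\M_1$, $\M_2\neq\C$ and $\N$ be von Neumann algebras, and let $\varphi$ be a state on $\M_2$. For normal states $\rho$ on $\M_1\vten\N$ and $\si$ on $\M_2\vten\N$, consider the inequality
\begin{equation}\label{normineq}
\|\id\ten\Psi(\si)\|_\wedge\le\|\id\ten\Psi(\rho)\|_\wedge .
\end{equation}
The following are equivalent:
\begin{enumerate}
\item[i)] $\si\prec\rho$;
\item[ii)] \eqref{normineq} holds for every completely bounded map $\Psi$ from $\N_*$ to a unital $C^*$-algebra;
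\item[iii)] \eqref{normineq} holds for every $(\M_2,\varphi)$-test.
\end{enumerate}
If $\M_2$ has a normal faithful semifinite trace $\tau$, they are also equivalent to
\begin{enumerate}
\item[iv)] \eqref{normineq} holds for every projection $e\in\M_2$ with $0<\tau(e)<\infty$ and every $(e\M_2e,\tau/\tau(e))$-test.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\si=\Phi_*\ten\id(\rho)$, then $\Phi_*\ten\id$ maps $\id\ten\Psi(\rho)$ to $\id\ten\Psi(\si)$. It is a contraction for the projective norm, so i) implies ii). Conditions iii) and iv) are special cases of ii).

Assume iii). Pairing with the identity map gives $\sum_j\si_{b_j}(a_j)\le\la(\sum_j\si_{b_j}\ten a_j)$. So Lemma \ref{tests} yields \eqref{goal}, and hence i).

Assume iv). The projections of finite trace form a net increasing to $1$, and $e\M_2e\ne\C$ for large $e$. Fix a measurement $(b_j)$ and self-adjoint $a_j\in\M_2$. The map $\iota_e(x)=x+\tau(e)^{-1}\tau(x)(1-e)$ is UCP from $e\M_2e$ to $\M_2$, and $x\mapsto exe$ is UCP in the other direction. By Lemma \ref{tests} for $\A=e\M_2e$,
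\[\sum_j\si_{b_j}(\iota_e(ea_je))\le\la\Big(\sum_j\si_{b_j}\ten ea_je\Big)\le\la\Big(\sum_j\rho_{b_j}\ten ea_je\Big)\le\la\Big(\sum_j\rho_{b_j}\ten a_j\Big).\]
As $e\uparrow1$ we have $\iota_e(ea_je)\to a_j$ in the weak$^*$ topology, and \eqref{goal} follows.
\end{proof}

This proves Theorem \ref{A}. The same argument applies to families of states of any cardinality; compare \cite[Theorems 3.10 and 3.13]{GGPP}.

\begin{cor}
Let $(\rho_i)_{i\in I}$ and $(\si_i)_{i\in I}$ be normal states on von Neumann algebras $\M_1$ and $\M_2$. There is a channel taking every $\rho_i$ to $\si_i$ if and only if
\[\Big\|\sum_i\si_i\ten a_i\Big\|_\wedge\le\Big\|\sum_i\rho_i\ten a_i\Big\|_\wedge\]
for every finitely supported family of positive $a_i\in\M_2$.
\end{cor}
\begin{proof}
Necessity is proved as above. Conversely, given finitely many self-adjoint $a_i$, apply the inequality to $a_i+t1$ and let $t\to\infty$. Lemma \ref{tangent} then gives the hypothesis of Lemma \ref{random}.
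\end{proof}

For two channels $T$ and $S$ defined on $\N_*$, take the families $T(\nu)$ and $S(\nu)$, indexed by the normal states $\nu$. The corollary then decides whether $S$ is $T$ followed by a channel.

\section{$H_{min}$ and injectivity}\label{ent}

\subsection{An extension problem}
Let $\cS_0\subset M_2(\ell_\infty^5)\subset M_{10}$ be the twelve dimensional operator system
\[\cS_0=\left\{\begin{bmatrix}\alpha1&c\\ d&\beta1\end{bmatrix}\,\middle|\,\alpha,\beta\in\C,\ c,d\in\ell_\infty^5\right\}.\]
By \cite{okayasu}, the next lemma remains true with $\ell^3_\infty$ in place of $\ell_\infty^5$. The proof below uses the linearization argument of Pisier \cite{pisier96}.

\begin{lemma}\label{five}
Let $\Q$ be a non-injective $\si$-finite von Neumann algebra that is finite or properly infinite. Then some UCP map $\theta_0:\cS_0\to M_2(\Q)$ has no UCP extension $M_{10}\to M_2(\Q)$.
\end{lemma}
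\begin{proof}
Suppose that all such maps extend. Represent $\Q$ on $H$ with a cyclic and separating unit vector $\Omega$, chosen tracial if $\Q$ is finite. We claim that for any unitaries $w_1,\dots,w_4\in\Q'$ there is a UCP map
\begin{equation}\label{E}
E:B(H)\to\{w_1,\dots,w_4\}'\quad\text{with}\quad E|_\Q=\id .
\end{equation}
Let $U_1,\dots,U_4$ be the generators of $C^*(\mathbb F_4)$, and put $U_5=1$ and $w_5=1$. Take $x_j\in\Q$ with $\|\sum_jU_j\ten x_j\|_{min}\le1$. This norm is the cb norm of the map $T:\ell_\infty^5\to\Q$, $T(e_j)=x_j$. By Paulsen's lemma \cite[Lemma 8.1]{paulsen}, $T$ is the upper right corner of a UCP map $\cS_0\to M_2(\Q)$ that fixes the diagonal scalars. Let $\Theta$ be a UCP extension. Since $0\le\Theta(e_{11}\ten e_j)\le e_{11}\ten1$, we have $\Theta(e_{11}\ten e_j)=e_{11}\ten p_j$. Likewise $\Theta(e_{22}\ten e_j)=e_{22}\ten q_j$, and
\[\begin{bmatrix}p_j&x_j\\x_j^*&q_j\end{bmatrix}\ge0,\qquad\sum_jp_j=\sum_jq_j=1 .\]
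Because $w_j$ commutes with $p_j$, the Cauchy-Schwarz inequality gives
\[\Big|\sum_j\lan\Omega,w_jx_j\Omega\ran\Big|\le\sum_j\lan\Omega,p_j\Omega\ran^{1/2}\lan\Omega,q_j\Omega\ran^{1/2}\le1 .\]
So $\sum_jU_j\ten x_j\mapsto\sum_j\lan\Omega,w_jx_j\Omega\ran$ is unital and contractive. It extends to a state on $C^*(\mathbb F_4)\ten_{min}B(H)$, with GNS representation $\pi$ and cyclic vector $\xi$. The formula $Vx\Omega=\pi(1\ten x)\xi$, $x\in\Q$, defines an isometry that intertwines $\Q$ and satisfies $V^*\pi(U_j\ten1)V=w_j$. As $w_j$ is unitary, it follows that $\pi(U_j\ten1)V=Vw_j$. Thus $E(y)=V^*\pi(1\ten y)V$ satisfies \eqref{E}.

Suppose that $\Q$ is properly infinite. Then so is $\Q'$, and $\Q'\cong\Q'\vten B(\ell_2)$. The matrix entries of a finite set $F\subset\Q'$ lie in the span of a sequence of unitaries $v_k$. So $F$ lies in the von Neumann algebra generated by $\operatorname{diag}(v_k)$ and two unitary generators of $B(\ell_2)$. By \eqref{E} there is a UCP map $E_F:B(H)\to F'$ that fixes $\Q$. A cluster point of the net $(E_F)$ is a UCP projection onto $\Q$, which is a contradiction.

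Suppose that $\Q$ is finite. Some finitely generated von Neumann subalgebra is not injective. Choose such a subalgebra $\Q_1$ with as few unitary generators as possible. Omitting one generator leaves an injective algebra $\Q_0$ with separable predual. By (I2) and the structure of type I algebras, $\Q_0=\bigoplus_i\mathcal Z_i\vten\mathcal R_i$, where $\mathcal Z_i$ is abelian and $\mathcal R_i$ is a matrix algebra or the hyperfinite II$_1$ factor. The center of $\Q_0$ is generated by one unitary and each $\mathcal R_i$ by two. Taking direct sums, we see that $\Q_0$ is generated by three unitaries. Hence $\Q_1$ is generated by four.

Apply \eqref{E} to the right multiplications $w_j$ by these four unitaries. The subspace $L_2(\Q_1)\subset H$ reduces each $w_j$. So the compression of $E(y)$ to $L_2(\Q_1)$ commutes with the right action of $\Q_1$, and therefore belongs to $\Q_1$. This gives a UCP projection of $B(H)$ onto $\Q_1$, again a contradiction.
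\end{proof}

Next we store $K$ self-adjoint elements in two; compare \cite{scherer,harris,tian}.

\begin{lemma}\label{three}
For each $K\ge2$ there are self-adjoint $A_0,\dots,A_K,B_0,\dots,B_K\in M_K$ with the following property. For a $K$-tuple $y$ of self-adjoint contractions put
\[a(y)=A_0\ten1+\sum_{j=1}^KA_j\ten y_j,\qquad b(y)=B_0\ten1+\sum_{j=1}^KB_j\ten y_j .\]
Let $y$ and $y'$ be such tuples in unital $C^*$-algebras $\A$ and $\B$. If a UCP map $\Theta:M_K(\A)\to M_K(\B)$ sends $a(y)$ to $a(y')$ and $b(y)$ to $b(y')$, then $\Theta=\id\ten\Theta_0$ for a UCP map $\Theta_0:\A\to\B$ with $\Theta_0(y_j)=y_j'$.
\end{lemma}
\begin{proof}
Let $Z=\sum_ke_{k+1,k}\in M_K$. The largest eigenvalue $\mu$ of $\Re Z$ is simple, and it has an eigenvector $(c_k)$ with all $c_k>0$. The matrix $\Re(e^{it}Z)$ is conjugate to $\Re Z$ by $\operatorname{diag}(e^{ikt})$. Choose distinct $t_1,\dots,t_K\in(0,1/K)$ and let $\xi_l=(c_ke^{ikt_l})_k$. These vectors form a basis by the Vandermonde determinant, and $\Re\lan\xi_l,\xi_m\ran>0$. Let $(\eta_j)$ be the dual basis. For $\delta>0$ put
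\[A_0=\Re Z,\quad B_0=-\Im Z,\quad A_j=\delta\sin t_j\,\eta_j\eta_j^*,\quad B_j=-\delta\cos t_j\,\eta_j\eta_j^* .\]
For a tuple $y$ acting on a Hilbert space $L$ define
\begin{align*}
G_l(y)&=\mu-\cos t_l\,a(y)-\sin t_l\,b(y)\\
&=\big(\mu-\Re(e^{it_l}Z)\big)\ten1-\delta\sum_{j\neq l}\sin(t_j-t_l)\,\eta_j\eta_j^*\ten y_j .
\end{align*}
This self-adjoint operator vanishes on $\xi_l\ten L$. Fix $\delta$ so that $\delta\sum_j\|\eta_j\|^2$ is smaller than the gap between the two largest eigenvalues of $\Re Z$. Then $G_l(y)\ge0$, and its kernel is exactly $\xi_l\ten L$.

Let $\B\subset B(H)$. By Stinespring's theorem $\Theta=V^*(\id\ten\pi)(\cdot)V$, where $\pi$ represents $\A$ on some $L$ and $V:\C^K\ten H\to\C^K\ten L$ is an isometry. Since $V^*G_l(\pi(y))V=G_l(y')$, the isometry $V$ maps $\xi_l\ten H$ into $\xi_l\ten L$. Write $V(\xi_l\ten h)=\xi_l\ten V_lh$. Since $\lan\xi_l,\xi_m\ran\neq0$, we get $V_l^*V_m=1$ for all $l,m$. So all the $V_l$ coincide and $V=1\ten V_1$. Thus $\Theta=\id\ten\Theta_0$. Finally $\Theta_0(y_j)=y_j'$, because $A_1,\dots,A_K$ are linearly independent.
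\end{proof}

Take $K=11$, and fix self-adjoint contractions $y_1,\dots,y_{11}$ that span $\cS_0$ together with $1$. Let $D=220$. In $M_D=M_2\ten M_{11}\ten M_{10}$ define
\[\Gamma=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad R=\begin{bmatrix}a(y)&1\\1&b(y)\end{bmatrix}+c1,\]
where the scalar $c$ is chosen so that $R\ge2$. Put $\cS=\operatorname{span}\{1,\Gamma,R\}$.

\begin{lemma}\label{noext}
Let $\Q$ be as in Lemma \ref{five} and let $\B=M_2\ten M_{22}(\Q)$. There is a UCP map $\theta:\cS\to\B$ with $\theta(\Gamma)=\operatorname{diag}(1,-1)$ that has no UCP extension $M_D\to\B$.
\end{lemma}
\begin{proof}
Let $\theta$ be the restriction of $\id_{M_2}\ten\id_{M_{11}}\ten\theta_0$ to $\cS$, and put $y'_j=\theta_0(y_j)$. Suppose that $\Theta$ is a UCP extension. It sends the unitary $\Gamma$ to a unitary, so $\Gamma$ is in its multiplicative domain and $\Theta$ preserves the four blocks. The off-diagonal blocks of $\Theta(R)=\theta(R)$ show that $\Theta(e_{12}\ten1)=e_{12}\ten1$. So $M_2\ten1$ is in the multiplicative domain, and $\Theta=\id_{M_2}\ten\Theta_1$. The diagonal blocks show that $\Theta_1$ sends $a(y),b(y)$ to $a(y'),b(y')$. Lemma \ref{three} now gives a UCP extension of $\theta_0$, which is impossible.
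\end{proof}

\subsection{A universal pair of states}
Since $R\ge2$ and $\Tr\Gamma=0$, the functionals
\[\rho_\pm=(\widehat R\pm\widehat\Gamma)/\Tr R\]
are faithful states on $M_D$. They do not depend on any von Neumann algebra.

We say that $\A$ is a \emph{retract} of $\M$ if there are normal UCP maps $\iota:\A\to\M$ and $r:\M\to\A$ with $r\iota=\id$. This relation is transitive. A nonzero corner $p\M p$ is a retract, by $r(x)=pxp$ and $\iota(x)=x+\chi(x)(1-p)$ for a normal state $\chi$.

\begin{lemma}\label{corner}
Let $\M$ be non-injective and let $L\ge1$. Then some corner of $\M$ is isomorphic to $M_L(\Q^{op})$, with $\Q$ as in Lemma \ref{five}. In particular $M_L$ is a retract of $\M$.
\end{lemma}
\begin{proof}
Let $\M\subset B(H)$. The $\si$-finite projections $p\in\M$ increase to $1$. If each $p\M p$ were the range of a UCP projection $E_p$ on $B(pH)$, a cluster point of the maps $E_p(p\cdot p)$ would be a UCP projection onto $\M$. So some $\si$-finite corner is not injective. After cutting by a central projection, it is properly infinite or of type II$_1$. In both cases its unit is a sum of $L$ equivalent orthogonal projections, whose corners are non-injective and of the same kind.
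\end{proof}

\begin{prop}\label{pair}
Every non-injective von Neumann algebra $\M$ has normal states $\si_\pm$ such that
\begin{enumerate}
\item[i)] for every $n$ and every UCP $\Lambda:M_n\to\M$, there is a UCP $\Lambda':M_n\to M_D$ with $\rho_\pm\Lambda'=\si_\pm\Lambda$;
\item[ii)] there is no UCP $\Phi:\M\to M_D$ with $\rho_\pm\Phi=\si_\pm$.
\end{enumerate}
\end{prop}

The states have two parts. A part of weight of order $\eps$ carries the map $\theta$. The other part is a classical bit that distinguishes the two states almost as well as the remaining weight allows. We leave a slack of $\eps^{3/2}$ in this bit. It absorbs the errors of order $\eps^2$ that arise in i), and it disappears after division by $\eps$ in ii).

\begin{proof}
\emph{Step 1: the states.} Take $\Q$ from Lemma \ref{corner} with $L=132$, and take $\B=M_{44}(\Q)$ and $\theta$ from Lemma \ref{noext}. Let $\psi=\tr\ten\psi_0$ on $\B=M_2\ten M_{22}(\Q)$, where $\psi_0$ is a faithful normal state. Represent $\B$ on the GNS space of $\psi$, with cyclic and separating vector $\Omega$, and put $\cP=\B'\cong\B^{op}$. Then $M_3(\cP)$ is isomorphic to a corner of $\M$. Using its diagonal, we see that $\cP\oplus\ell_\infty^2$ is a retract of $\M$. If states on a retract satisfy i) and ii), so do their compositions with $r$. We may therefore assume that $\M=\cP\oplus\ell_\infty^2$.

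Let $\gamma=(1,-1)\in\ell_\infty^2$. For small $\eps>0$ put
\[m_\Gamma=D-\eps-\eps^{3/2},\qquad m_R=\widehat R(\Gamma).\]
For $s\in\{\Gamma,R\}$ define a normal functional on $\M$ by
\begin{equation}\label{sigma}
\si_s(x,\alpha1+\beta\gamma)=\eps\lan\Omega,x\theta(s)\Omega\ran+\alpha\big(\Tr s-\eps\psi(\theta(s))\big)+\beta m_s ,
\end{equation}
and let $\si_\pm=(\si_R\pm\si_\Gamma)/\Tr R$. These functionals are unital. They are positive on $\cP$, because $\theta(R\pm\Gamma)$ are positive elements of $\cP'$. At $\eps=0$ their restrictions to $\ell^2_\infty$ are the faithful states $\alpha1+\beta\gamma\mapsto\rho_\pm(\alpha1+\beta\Gamma)$. So $\si_\pm$ are states for all small $\eps$.

\medskip
\emph{Step 2: i) holds for all small $\eps$.} Write $\Lambda=(\Lambda_0,f_+,f_-)$, where $\Lambda_0:M_n\to\cP$ is UCP and $f_\pm$ are states on $M_n$. The UCP maps $\Lambda_0$ and $\theta$ have commuting ranges. Hence
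\[a\ten s\mapsto\lan\Omega,\Lambda_0(a)\theta(s)\Omega\ran\]
is a state on the operator system $M_n(\cS)$. Extend it to a state $f$ on $M_n\ten M_D$. The map $V:M_n\to M_D$ given by $V(a)_{ij}=f(a\ten e_{ij})$ is completely positive, and
\begin{equation}\label{V}
\widehat s(V(a))=\lan\Omega,\Lambda_0(a)\theta(s)\Omega\ran,\qquad s\in\cS .
\end{equation}
In particular $h=V(1)$ is positive, $\Tr h=1$, and $\widehat s(h)=\psi(\theta(s))$ for $s\in\cS$.

Put $W=(1-\eps h)^{1/2}=1-\eps h/2+O(\eps^2)$. Since $0\le h\le1$, the implied constants here and below depend only on $D$ and $R$, and not on $n$ or $\Lambda$. We look for real $u,v$ such that $G=(1+u)\Gamma+vX$ satisfies
\begin{equation}\label{G}
\widehat s(WGW)=m_s,\qquad s=\Gamma,R .
\end{equation}
We have $\Gamma^t=\Gamma$, $\Gamma X+X\Gamma=0$, $\Tr h=1$ and $\widehat R(X)=D$. So \eqref{G} is the real linear system
\begin{align*}
(1+u)\big(D-\eps+O(\eps^2)\big)+v\,O(\eps^2)&=D-\eps-\eps^{3/2},\\
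(1+u)\big(m_R+O(\eps)\big)+v\big(D+O(\eps)\big)&=m_R .
\end{align*}
Its determinant is $D^2+O(\eps)$, so it has a solution with $u,v=O(\eps)$. The first equation then gives $u=-\eps^{3/2}/D+O(\eps^2)$. Consequently
\[\|G\|^2=(1+u)^2+v^2=1-2\eps^{3/2}/D+O(\eps^2)\le1\]
for all $\eps$ below a threshold that is independent of $n$ and $\Lambda$. Define
\[\Lambda'(a)=\eps V(a)+f_+(a)\,W\frac{1+G}2W+f_-(a)\,W\frac{1-G}2W .\]
This map is completely positive, and $\Lambda'(1)=\eps h+W^2=1$. By \eqref{sigma}, \eqref{V} and \eqref{G} we have $\widehat s\,\Lambda'=\si_s\Lambda$ for $s=\Gamma,R$. This proves i).

\medskip
\emph{Step 3: ii) holds for all small $\eps$.} Suppose that for some $\eps$ there is a UCP map $\Phi$ with $\widehat s\,\Phi=\si_s$ for $s=\Gamma,R$. Put $\Phi_0(x)=\eps^{-1}\Phi(x,0)$ for $x\in\cP$. If $x\ge0$, then
\[\Tr\Phi_0(x)\le\widehat R(\Phi_0(x))=\lan\Omega,x\theta(R)\Omega\ran\le\|R\|\lan\Omega,x\Omega\ran .\]
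By the commutant Radon-Nikodym theorem and polarization, there are $b_{ij}\in\cP'=\B$ with $\Phi_0(x)_{ij}=\lan\Omega,xb_{ij}\Omega\ran$. The matrix $[b_{ij}]$ is positive, because
\[\sum_{i,j}\lan x_i\Omega,b_{ij}x_j\Omega\ran=\sum_{i,j}\Phi_0(x_i^*x_j)_{ij}\ge0,\qquad x_i\in\cP .\]
So $\Theta_\eps(e_{ij})=b_{ij}$ defines a completely positive map $\Theta_\eps:M_D\to\B$ with $\widehat s(\Phi_0(x))=\lan\Omega,x\Theta_\eps(s)\Omega\ran$ for all $s\in M_D$. Comparing with \eqref{sigma}, we obtain
\[\Theta_\eps(\Gamma)=\theta(\Gamma),\qquad\Theta_\eps(R)=\theta(R),\qquad\Theta_\eps(1)\le\theta(R).\]
The classical bit gives
\[D-\eps-\eps^{3/2}=\widehat\Gamma(\Phi(0,\gamma))\le\Tr\Phi(0,1)=D-\eps\Tr\Phi_0(1)=D-\eps\,\psi(\Theta_\eps(1)).\]
Thus $\psi(\Theta_\eps(1))\le1+\eps^{1/2}$.

Assume that this happens for a sequence $\eps\to0$. The maps $\Theta_\eps$ are uniformly bounded, so they have a point-weak$^*$ cluster point $\Theta$. It is completely positive and agrees with $\theta$ at $\Gamma$ and $R$. The element $g=\Theta(1)\in M_2\ten M_{22}(\Q)$ satisfies
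\[g\ge\pm\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad\psi_0(g_{11})+\psi_0(g_{22})\le2 .\]
The first inequality gives $g_{11},g_{22}\ge1$. As $\psi_0$ is faithful, the second forces $g_{11}=g_{22}=1$. The positive matrix $g-\operatorname{diag}(1,-1)$ now has a zero diagonal entry, so $g_{12}=0$. Hence $g=1$, and $\Theta$ is a UCP extension of $\theta$. This contradicts Lemma \ref{noext}.
\end{proof}

\subsection{The min-entropy criterion}
The following theorem contains Theorem \ref{B}.

\begin{theorem}\label{entropy}
Let $\M_1,\M_2,\M$ and $\N$ be von Neumann algebras.
\begin{enumerate}
\item[i)] Suppose that $\M_2$ is injective or $\N=\C$. Then normal states $\rho$ on $\M_1\vten\N$ and $\si$ on $\M_2\vten\N$ satisfy $\si\prec\rho$ if and only if they satisfy \eqref{Hcrit}.
\item[ii)] Suppose that $\M$ is not injective and $\N\ne\C$. Then there are normal states $\rho,\si$ on $\M\vten\N$, each an average of two product states, that satisfy \eqref{Hcrit} but not $\si\prec\rho$.
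\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{dual}, condition \eqref{Hcrit} says that $\la(\id\ten\Psi(\si))\le\la(\id\ten\Psi(\rho))$. This follows from $\si\prec\rho$ by composing UCP maps.

i) If $\N=\C$, then $\si\prec\rho$ always holds, with $\Phi=\si(\cdot)1$. Let $\M_2$ be injective and assume \eqref{Hcrit}. Then Lemma \ref{tests} applies with $F=\la$ and $(\A,\varphi)=(M_n,\tr)$ for each $n\ge2$. Take $\alpha_i,\beta_i$ from (I1), where we may assume $n_i\ge2$. For a measurement $(b_j)$ and self-adjoint $a_j\in\M_2$,
\[\sum_j\si_{b_j}(\beta_i\alpha_i(a_j))\le\la\Big(\sum_j\si_{b_j}\ten\alpha_i(a_j)\Big)\le\la\Big(\sum_j\rho_{b_j}\ten\alpha_i(a_j)\Big)\le\la\Big(\sum_j\rho_{b_j}\ten a_j\Big).\]
Passing to the limit gives \eqref{goal}, so $\si\prec\rho$.

ii) Take $\si_\pm$ from Proposition \ref{pair}. By Lemma \ref{corner} there are normal UCP maps $\iota:M_D\to\M$ and $r:\M\to M_D$ with $r\iota=\id$. Choose distinct normal states $\nu_\pm$ on $\N$, and put
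\[\rho=\tfrac12(\rho_+r\ten\nu_++\rho_-r\ten\nu_-),\qquad\si=\tfrac12(\si_+\ten\nu_++\si_-\ten\nu_-).\]
Let $\Psi:\N_*\to(M_n)_*$ be CPTP and let $\Lambda:M_n\to\M$ be UCP. With $\Lambda'$ from Proposition \ref{pair} i),
\[\lan\Lambda,\id\ten\Psi(\si)\ran=\lan\iota\Lambda',\id\ten\Psi(\rho)\ran\le\la(\id\ten\Psi(\rho)).\]
So \eqref{Hcrit} holds. The states $\nu_\pm$ are linearly independent. Hence $\si=\rho\circ(\Phi\ten\id)$ would give $\rho_\pm r\Phi=\si_\pm$, contrary to Proposition \ref{pair} ii).
\end{proof}

\begin{rem}
Infinite dimensional outputs, such as the algebras $e\M e^{op}$ of \cite{GGPP}, do not repair the criterion. Let $z=\sum_j\omega_j\ten a_j$ be a finite sum with $\omega_j\in\M_*^+$ and $a_j\in B(H)_+$. Put $p(z)=\inf\{\omega(1)\,|\,\omega\in\M_*^+,\ z\le\omega\ten1\}$, where the inequality means that it holds for the compression $z_F$ to every finite dimensional $F\subset H$. Then $p(z)=\sup_F\la(z_F)$. Indeed, take almost optimal $\omega_F$ from Lemma \ref{dual}, and a weak$^*$ cluster point in $\M^*$ as $F$ increases. This functional dominates every $z_F$, and so does its normal part. The states in Theorem \ref{entropy} ii) therefore satisfy $p(\id\ten\Psi(\si))\le p(\id\ten\Psi(\rho))$ for every positive map $\Psi:\N_*\to B(H)$.
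\end{rem}

\section{Matrix valued tests on free group factors}\label{free}

One might expect that the projective norm also needs infinite dimensional tests on every non-injective algebra. This is not the case.

\begin{prop}
Let $G$ be a finitely generated free group and let $\M_2=L(G)$. Then $\si\prec\rho$ if and only if \eqref{normineq} holds for all $n$ and all $(M_n,\tr)$-tests.
\end{prop}
\begin{proof}
Only sufficiency needs proof. We use three known properties of $G$. It is residually finite. Its reduced $C^*$-algebra is exact, so each finite dimensional subspace of that algebra embeds almost completely isometrically into matrix algebras \cite[Chapter 17]{pisier}. Finally, there are finitely supported functions $f\to1$ pointwise whose multipliers $m_f$ are complete contractions on $L(G)$ \cite{DH}.

Let $q:C^*(G)\to L(G)$ be the regular representation and let $\tau$ be the trace of $L(G)$. Choose decreasing normal subgroups $G_k$ of finite index with trivial intersection. Let $\pi_k:C^*(G)\to M_{n_k}$ come from the regular representation of $G/G_k$. For $f$ as above define
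\[T_k:M_{n_k}\to L(G),\qquad T_k(x)=\sum_gf(g)\tr(x\pi_k(g)^*)\,q(g).\]
The $\pi_k$ embed $L(G)$ into every tracial ultraproduct of the $M_{n_k}$ along a free ultrafilter. Let $E$ be the trace preserving conditional expectation onto $L(G)$. For fixed $m$, contractions $x_k\in M_m(M_{n_k})$ define a contraction $x$ over the ultraproduct, and $\id_m\ten T_k(x_k)$ converges in norm along the ultrafilter to $\id_m\ten m_fE(x)$. So $\limsup_k\|\id_m\ten T_k\|\le1$ for each $m$. All $T_k$ map into one finite dimensional subspace of $C^*_r(G)$. Exactness and Smith's lemma therefore give $\limsup_k\|T_k\|_{cb}\le1$.

For $a\in\C G$ we have $T_k\pi_k(a)=m_fq(a)$ when $k$ is large. Letting $f\to1$, we obtain
\[\Big|\sum_j\omega_j(q(a_j))\Big|\le\limsup_k\Big\|\sum_j\omega_j\ten\pi_k(a_j)\Big\|_\wedge,\qquad\omega_j\in L(G)_*,\ a_j\in\C G .\]
Let $(b_j)$ be a measurement, and let $a_j\in\C G$ be self-adjoint with $\tau(q(a_j))=0$. For large $t$ and $k$ the matrices $\pi_k(1+a_j/t)$ define a test. The last inequality and the hypothesis give
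\[\sum_j\si_{b_j}(q(a_j))+t\le\limsup_k\Big\|\sum_j\rho_{b_j}\ten\pi_k(a_j+t1)\Big\|_\wedge\le\Big\|\sum_j\rho_{b_j}\ten(a_j+t1)\Big\|_\wedge ,\]
where the last norm is that of $(\M_1)_*\hten C^*(G)$. By Lemma \ref{tangent}, $\sum_j\si_{b_j}(q(a_j))\le\la(\sum_j\rho_{b_j}\ten a_j)$. Lemma \ref{tests} gives $\si_b(1)=\rho_b(1)$, so the condition $\tau(q(a_j))=0$ can be dropped. By density the inequality holds for all self-adjoint $a_j\in C^*(G)$.

Lemma \ref{random} now yields a UCP map $\Phi:C^*(G)\to\M_1$ with $\rho_b\Phi=\si_bq$. Extend $\Phi$ and $q$ normally to $C^*(G)^{**}$. The extension of $q$ is the projection onto a direct summand isomorphic to $L(G)$, so it has a normal UCP right inverse. Composing $\Phi$ with this inverse shows that $\si\prec\rho$.
\end{proof}

\end{document}
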